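\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{freetext}[thm]{}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\J}{\mathfrak{J}}

\begin{document}

\centerline{\Large\bf BIALGEBROIDS AND ANTIPODES}
\vskip9pt
\centerline{\Large\bf FOR DIFFERENTIAL OPERATORS ON CURVES}
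\vskip21pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kr\"ahmer and Mahaman asked for which commutative algebras $A$ the ring of differential operators $D_A$ is a Hopf algebroid. We settle this question for all finitely generated algebras of Krull dimension at most one, reduced or not, over an algebraically closed field of any characteristic. We give necessary and sufficient conditions for $D_A$ to be a bialgebroid, to be a left Hopf algebroid, and to have an antipode, and the three answers are different. In characteristic zero, an antipode exists exactly for unibranch Gorenstein algebras; in positive characteristic there is a further, global obstruction. Curves with embedded points give bialgebroids of differential operators which are not flat over their base, and some which admit no cocommutative coproduct.\footnote{2020 {\it MSC}: Primary 16S32, 16T10; Secondary 13N10, 14H20.}
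\end{abstract}

\tableofcontents

\section{Introduction}

The differential operators on a smooth affine variety $X=\Spec A$ obey a Leibniz rule $P(ab)=\sum P_{(1)}(a)\,P_{(2)}(b)$. This rule defines a coproduct, which makes the ring $D_A$ of all such operators into a {\sl bialgebroid\/} over $A$ (cf.~\cite{Sw}, \cite{Ta}, \cite{Xu}). It is even a {\sl left Hopf algebroid}, in the sense of \cite{Sc}. An {\sl antipode}, in the sense of \cite{BS}, is an additional structure. For enveloping algebras of Lie--Rinehart algebras it amounts to a flat right connection on the base \cite{KP}, and it need not exist \cite{KR}.

When $X$ is singular its modules of jets are no longer projective, and one cannot obtain a coproduct just by dualizing their product. The ring $D_A$ itself is well understood for reduced curves, after Smith and Stafford \cite{SS} and Muhasky \cite{Mu}. If the normalization map is bijective, then $D_A$ is Morita equivalent to the ring of differential operators on the normalization. Ben-Zvi and Nevins \cite{BN} extended this to cuspidal varieties of any dimension by studying their jets.

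Kr\"ahmer and Mahaman \cite{KM} raised the following question, which is stated again in \cite{Ma}: {\it for which algebras $A$ is $D_A$ a Hopf algebroid?} They proved that a local projectivity condition on $D_A$ is sufficient. They verified it for monomial curves, and found an antipode when the semigroup of the curve is symmetric. Then Mahaman \cite{Ma} showed that for a nodal curve $D_A$ is neither locally projective nor a bialgebroid. She also pointed out that the answer is unknown once local projectivity is dropped.

\medskip

Here we give a complete answer in Krull dimension at most one, with no assumption of reducedness and none on the characteristic. We make no claim about higher dimensions.

\smallskip

After fixing the terminology (Sec.~\ref{sec-basics}), we study the ideals of $A$ which are stable under $D_A$ (Sec.~\ref{sec-ideals}). A coproduct forces products of stable ideals to be stable, and this rules out every point with more than one branch.

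Next we turn to unibranch curves (Sec.~\ref{sec-unibranch}). Let $T$ be the ideal of functions supported at the embedded points. We prove that differential operators from $A/T$ to a module $N$ form an exact functor of $N$. This replaces the projectivity of jets: it lets us construct tensors of differential operators, and detect them by their action on the two modules $A$ and $T$.

The first main results follow (Sec.~\ref{sec-bialg}). The ring $D_A$ is a {\sl bialgebroid\/} if and only if $A$ is unibranch, $T^2=0$ and $T$ is projective over $A/\ann(T)$ (Theorem \ref{thm-bialg}). It is a {\sl left Hopf algebroid\/} if and only if $A$ is unibranch and $T=0$ (Theorem \ref{thm-Hopf}). Thus in dimension one local projectivity is necessary for a left Hopf structure, whereas not even flatness is necessary for a coproduct. We also determine when the coproduct is unique, and when it can be chosen cocommutative.

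Then we deal with {\sl antipodes\/} (Sec.~\ref{sec-antipodes}). In characteristic zero, one exists if and only if $A$ is unibranch and Gorenstein. In characteristic $p$, the canonical module must in addition be infinitely $p$-divisible in $\Pic(A)$ (Theorem \ref{thm-antipode}). We close with examples which separate the various conditions (Sec.~\ref{sec-examples}).

\medskip

Several ingredients come from earlier work. Lemma \ref{lem-conductor} is the conductor argument of \cite{SS}, adapted to allow nilpotents. The description of differential operators by local cohomology along the diagonal is that of \cite{SV} and \cite{Je}. For reduced curves, Proposition \ref{prop-exact} is close to the flatness results of \cite{BN}, and the passage from such a statement to a left Hopf structure is in the spirit of \cite{Sw} and \cite{KM}. The right action of $D_A$ on the canonical module is constructed in general in \cite{Ye}, and it is used in \cite{QG} to compare $D_A$ with its opposite ring. Proposition \ref{prop-antipode} is the analogue of the result of \cite{KP} recalled above. We give proofs of all these in the form we need.

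\section{Differential operators and bialgebroids}\label{sec-basics}

We work over an algebraically closed field $k$, and $A$ denotes a finitely generated commutative $k$-algebra.

\subsection{Differential operators}

Let $A^e:=A\otimes_kA$, and let $I$ be the kernel of the multiplication $A^e\to A$. For $A$-modules $M$ and $N$, the space $\Hom_k(M,N)$ is an $A^e$-module by $((a\otimes b)\phi)(m):=a\,\phi(bm)$.

\begin{definition}
The module $\Diff(M,N)$ of {\sl differential operators\/} consists of the elements of $\Hom_k(M,N)$ killed by a power of $I$. Those killed by $I^{n+1}$ have {\sl order\/} at most $n$. We set $D=D_A:=\Diff(A,A)$, and we call an ideal of $A$ {\sl stable\/} if it is a $D$-submodule.
\end{definition}

We regard $A$ as a subring of $D$. Thus $P(a)$ is the value of $P$ at $a$, while $Pa=P\circ a$ is a product in $D$. By a $D$-module structure on an $A$-module we always mean one which extends the given action of $A$.

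\begin{remarks}\label{rem-diff}
{\it (a)} If $P$ has order at most $n$ and $sa=0$, then $s^{n+1}P(a)=0$. Hence the kernel of any localization map is stable, and so is the $J$-power torsion of $A$ for any ideal $J$. This holds for every commutative $k$-algebra.

{\it (b)} If $P$ has order at most $n$, then $P(J^{r+n})\subseteq J^r$. So $P$ extends by continuity to a differential operator on the $J$-adic completion.

{\it (c)} Let $\m$ be a maximal ideal. As $I\subseteq \m\otimes A+A\otimes\m$, a linear map $\phi:A\to N$ with $\phi(\m^r)=0$ and $\m^r\phi(A)=0$ is a differential operator.

{\it (d)} Let $D^r$ denote $D$ with $A$ acting by right multiplication; otherwise, $A$ acts on $D$ by left multiplication. For $P\in D$, the maps
$$A\to D,\quad b\mapsto Pb\,,\qquad\qquad A\to D^r,\quad b\mapsto bP$$
are differential operators. Indeed, their commutators with $c\in A$ are, up to sign, the corresponding maps for $[P,c]$.
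\end{remarks}

\begin{freetext}\label{setup}
{\bf Standing assumptions.} One has $D_{A\times A'}=D_A\times D_{A'}$, and all the structures studied below split accordingly. So {\it from now on we assume that $X:=\Spec A$ is connected, of dimension at most one}. We set
$$T:=\operatorname{Ker}\Big(A\longrightarrow {\textstyle\prod_{\p\ \mathrm{minimal}}}\,A_\p\Big)\,,\qquad \bar A:=A/T\,.$$
The ideal $T$ is nilpotent and finite dimensional. It is the direct sum of its localizations $T_\m$ at the embedded primes $\m$, and each $T_\m$ is stable. We have $T=0$ if and only if $A$ is Cohen--Macaulay; this holds if $A$ is reduced or Artinian. The algebra $\bar A$ is always Cohen--Macaulay.

We say that $A$ is {\sl unibranch\/} if its completion at each maximal ideal has only one minimal prime. This is automatic in dimension zero. In dimension one, it means that $X$ is irreducible and that the normalization map of $X_{\rm red}$ is bijective.
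\end{freetext}

\subsection{Bialgebroids and Hopf algebroids}

In the case at hand the source and the target map are both the inclusion $A\subseteq D$, and the counit is evaluation at $1$. The general definitions then take the following form.

\begin{definition}\label{def-bialg}
(a) A {\sl bialgebroid structure\/} on $D$ is an $A$-linear coassociative map $\Delta:D\to D\otimes_AD$, written $P\mapsto P_{(1)}\otimes P_{(2)}$, with counit $\epsilon(P):=P(1)$, such that
$$P_{(1)}a\otimes P_{(2)}=P_{(1)}\otimes P_{(2)}a\,,\qquad \Delta(PQ)=P_{(1)}Q_{(1)}\otimes P_{(2)}Q_{(2)}\,,\qquad \Delta(1)=1\otimes1$$
for all $P,Q\in D$ and $a\in A$. The first identity is the {\sl Takeuchi condition}.

(b) It is a {\sl left Hopf\/} structure if the following map is bijective:
$$\beta: D^r\otimes_AD\longrightarrow D\otimes_AD\,,\qquad P\otimes Q\mapsto P_{(1)}\otimes P_{(2)}Q\,.$$

(c) An {\sl antipode\/} for $\Delta$ is an algebra antiautomorphism $S$ of $D$ which fixes $A$ pointwise and satisfies
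\begin{align}
S(P_{(1)})_{(1)}\,P_{(2)}\otimes S(P_{(1)})_{(2)}&=1\otimes S(P)\,,\label{S1}\\
S^{-1}(P_{(2)})_{(1)}\otimes S^{-1}(P_{(2)})_{(2)}\,P_{(1)}&=S^{-1}(P)\otimes 1\,.\label{S2}
\end{align}
\end{definition}

\begin{remarks}\label{rem-bialg}
{\it (a)} Given $\Delta$, the tensor product $M\otimes_AN$ of left $D$-modules is a left $D$-module, functorially, by $P(m\otimes n):=P_{(1)}m\otimes P_{(2)}n$. By the counit axiom, the isomorphisms $A\otimes_AM\cong M\cong M\otimes_AA$ are $D$-linear. In particular
\begin{equation}\label{Leibniz}
P(ab)=P_{(1)}(a)\,P_{(2)}(b)\,,\qquad Pa=P_{(1)}(a)\,P_{(2)}=P_{(2)}(a)\,P_{(1)}\,.
\end{equation}
None of this uses coassociativity, whose role is to make the associativity isomorphisms $D$-linear.

{\it (b)} If there is an antipode, then $\beta$ is surjective. Indeed, by \eqref{S2} its image contains $D\otimes1$, and $\beta$ commutes with right multiplication on the second factor.
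\end{remarks}

\section{Stable ideals}\label{sec-ideals}

This section contains the obstructions which come from the ideal theory of $A$.

\subsection{Products of stable ideals}

We first show that stable ideals cannot be arbitrarily small.

\begin{lemma}\label{lem-conductor}
Let $\dim A=1$, let $\p$ be a minimal prime, and let $B$ be the normalization of $A/\p$. There is an injective $A$-linear map $\lambda:B\to A$ whose image lies in every stable ideal $J\not\subseteq\p$.
\end{lemma}

\begin{proof}
Multiplication by a non-zero element of the conductor embeds $B$ in $A/\p$. Also $A/\p$ embeds in $A$, because $\p$ is an associated prime. Let $\lambda$ be the composite, and let $\pi:A\to B$ be the natural map. Then $\lambda Q\pi\in D_A$ for all $Q\in D_B$. Since $B$ is a smooth domain, it is a simple $D_B$-module. As $\pi(J)\neq0$, we get $J\supseteq\lambda\big(D_B\,\pi(J)\big)=\lambda(B)$.
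\end{proof}

\begin{proposition}\label{prop-branch}
Assume that $\dim A=1$ and that $D$ has a bialgebroid structure. Then $A$ has no proper stable ideal of finite codimension, and $A$ is unibranch.
\end{proposition}

\begin{proof}
Suppose that $J$ is stable, of finite codimension and contained in a maximal ideal $\m$. Choose a minimal prime $\p\subseteq\m$. Since $X$ is connected, $\dim A/\p=1$, so no power of $J$ lies in $\p$. All these powers are stable by \eqref{Leibniz}. Hence $\lambda(B)\subseteq\bigcap_n\m^n$, and Krull's theorem gives $\lambda(B)_\m=0$. This is impossible, as $\lambda$ is injective and $B_\m\ne0$.

Now suppose that a completion $\widehat A_\m$ has two minimal primes $\mathfrak P_1\ne\mathfrak P_2$. Let $\mathfrak Q_i$ be the kernel of its localization at $\mathfrak P_i$, which is a $\mathfrak P_i$-primary ideal. By Remarks \ref{rem-diff}{\it (a,b)}, the ring $D$ acts on $\widehat A_\m$ and preserves both $\mathfrak Q_i$. Their sum is primary to the maximal ideal. Its inverse image in $A$ is then a proper stable ideal of finite codimension, which we have just excluded.
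\end{proof}

\subsection{Annihilators}

The map $\beta$ supplies a second kind of stable ideal.

\begin{lemma}\label{lem-ann}
Assume that $D$ has a bialgebroid structure for which $\beta$ is surjective. Then $\ann_A(M)$ is stable for every left $D$-module $M$. Moreover, $T=0$.
\end{lemma}

\begin{proof}
Given $P\in D$, write $P\otimes1=\beta\big(\sum_iP_i\otimes Q_i\big)$. Applying this identity to $(a,m)\in A\times M$ and using \eqref{Leibniz}, we find
$$P(a)\,m={\textstyle\sum_i}\,P_i\big(a\,Q_i m\big)\,.$$
So $aM=0$ implies $P(a)M=0$. If $T\neq0$, then $\dim A=1$ and $\ann(T)$ is a proper stable ideal of finite codimension. This contradicts Proposition \ref{prop-branch}.
\end{proof}

\section{Differential operators on unibranch curves}\label{sec-unibranch}

In this section $A$ is unibranch. We identify $\J:=\Diff(\bar A,A)$ with the two-sided ideal of $D$ formed by the operators which kill $T$.

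\subsection{Exactness}

\begin{freetext}\label{omega}
{\bf The canonical module.} If $\dim A=1$, choose $f\in A$ such that $A$ is finite over $k[f]$. Then $\bar A$ is torsion-free, hence free, over $k[f]$, and its canonical module is $\omega:=\Hom_{k[f]}(\bar A,k[f])$. If $\dim A=0$, the canonical module is $\omega:=\Hom_k(A,k)$. In both cases $\End_{\bar A}(\omega)=\bar A$, and $\bar A$ is Gorenstein if and only if $\omega$ is invertible.
\end{freetext}

\begin{proposition}\label{prop-exact}
The functor $N\mapsto\Diff(\bar A,N)$ on $A$-modules is exact. The natural map
$$\J\otimes_AN\longrightarrow\Diff(\bar A,N)\,,\qquad Q\otimes n\mapsto\big(b\mapsto Q(b)\,n\big)$$
is bijective for every $N$.
\end{proposition}

\begin{proof}
The functor is $A$-linear and left exact. It commutes with direct sums, because operators of bounded order are represented by a finitely generated module of jets. So it is enough to show that it preserves surjections; the second claim then follows by taking a free presentation of $N$. If $\dim A=0$, then $\Diff(A,N)=\Hom_k(A,N)$ and we are done. Assume $\dim A=1$.

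For an indeterminate $y$ there is an exact sequence of $A\otimes_kk[y]$-modules
$$0\longrightarrow N[y]\longrightarrow N((y^{-1}))\longrightarrow\Hom_k(k[y],N)\longrightarrow0\,,$$
where a series $s$ is sent to the map taking $g$ to the coefficient of $y^{-1}$ in $gs$. Let $y$ act on $\bar A$ as $f$, and apply the exact functor $\Hom_{k[y]}(\bar A,-)$. This gives an exact sequence of $A^e$-modules
$$0\longrightarrow N\otimes_k\omega\longrightarrow W\longrightarrow\Hom_k(\bar A,N)\longrightarrow0\,.$$
The element $f\otimes1-1\otimes f$ of $I$ acts invertibly on $W$, because $f-y$ acts invertibly on $N((y^{-1}))$. Hence all the local cohomology modules $H^i_I(W)$ vanish, and we get a natural isomorphism
$$\Diff(\bar A,N)=H^0_I\big(\Hom_k(\bar A,N)\big)\cong H^1_I(N\otimes_k\omega)\,.$$

It remains to show that $H^2_I$ vanishes on all $A^e$-modules. Let $U$ be the complement of the diagonal in $X\times X$, and let $Y$ be the normalization of $X_{\rm red}$. Since $Y\to X$ is bijective, the inverse image of $U$ in $Y\times Y$ is the complement of the diagonal of $Y$. That diagonal is an effective Cartier divisor on an affine surface, so its complement is affine. A separated noetherian scheme with a finite surjection from an affine scheme is affine, by Chevalley's theorem \cite[II, 6.7.1]{EGA}. Thus $U$ is affine, and $H^2_I(M)=H^1(U,\widetilde M)=0$ for all $M$.
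\end{proof}

\begin{corollary}\label{cor-simple}
If $T=0$, then the only stable ideals are $0$ and $A$. Moreover $D$ is locally projective: for each $n$ there are finitely many $b_i\in A$ and $Q_i\in D$ such that $P=\sum_iP(b_i)\,Q_i$ for all $P$ of order at most $n$.
\end{corollary}

\begin{proof}
Let $J\neq0$ be stable and let $\m$ be maximal. As $A$ has only one associated prime, it embeds in $A_\m$. So $J\not\subseteq\m^r$ for some $r$. Choose a linear map $A\to A/\m$ which kills $\m^r$ but not $J$. It is a differential operator, so by exactness it lifts to some $P\in D$. Then $P(J)\not\subseteq\m$, whence $J\not\subseteq\m$. Thus $J=A$.

By Proposition \ref{prop-exact}, the universal operator $A\to A^e/I^{n+1}$, $b\mapsto1\otimes b$, can be written as $b\mapsto\sum_iQ_i(b)\otimes b_i$. Compose it with the $A$-linear map $a\otimes b\mapsto aP(b)$ to get the formula for $P$.
\end{proof}

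\subsection{Tensors of differential operators}

\begin{freetext}\label{projector}
{\bf A projector onto $T$.} For each embedded prime $\m$, choose $r$ such that $T_\m$ embeds in $A/\m^r$, and choose a linear retraction $A/\m^r\to T_\m$. By Remarks \ref{rem-diff}{\it (c)}, the sum of the composites $A\to T_\m$ is an element $e\in D$. It satisfies $e(A)=T$ and $e|_T=\id$.

Set $E:=\prod_\m\End_k(T_\m)$. Restriction to $T$ is a ring morphism $D\to E$ with kernel $\J$, and $\phi\mapsto\phi e$ is an $A$-linear section of it. Therefore
\begin{equation}\label{split}
D/\J\cong E\,,\qquad \J=D(1-e)\,,\qquad D=\J\oplus Ee\quad\text{as $A$-modules.}
\end{equation}
In particular each $T_\m$ is a simple $D$-module. Since $T_\m$ is finite dimensional, for every $A$-module $N$ we have
\begin{equation}\label{Etensor}
Ee\otimes_AN\cong{\textstyle\bigoplus_\m}\Hom_k\big(T_\m\,,\,T_\m\otimes_AN\big)\,.
\end{equation}
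\end{freetext}

If $M_1,\dots,M_n$ are left $D$-modules, an element of the $n$-fold tensor product $D\otimes_A\cdots\otimes_AD$ induces a $k$-multilinear map $M_1\times\cdots\times M_n\to M_1\otimes_A\cdots\otimes_AM_n$. The next lemma says that two modules are enough to recover the element.

\begin{lemma}\label{lem-test}
An element of $D\otimes_A\cdots\otimes_AD$ is zero if it induces the zero map for all choices of $M_1,\dots,M_n$ in $\{A,T\}$.
\end{lemma}

\begin{proof}
Let $N$ be any $A$-module, and suppose that $z\in D\otimes_AN$ induces the zero maps $A\to N$ and $T\to T\otimes_AN$. Write $z=z'+z''$ with $z'\in\J\otimes_AN$ and $z''\in Ee\otimes_AN$. As $\J$ kills $T$, the second map is induced by $z''$ alone, so $z''=0$ by \eqref{Etensor}. Then $z'=0$ by Proposition \ref{prop-exact}. The lemma follows by applying this to each tensor factor in turn.
\end{proof}

\section{Bialgebroid structures}\label{sec-bialg}

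We first construct coproducts and decide when they are left Hopf. The left Hopf case is then used to prove that our construction covers every algebra for which a coproduct exists.

\subsection{Construction of coproducts}

\begin{proposition}\label{prop-construct}
Assume that $A$ is unibranch, that $T^2=0$, and that each $T_\m$ is free over $A/\ann(T_\m)$. Then $D$ has a bialgebroid structure.
\end{proposition}

\begin{proof}
We proceed in four steps.

\smallskip
{\it (1) An action on $T\otimes_AT$.} We have $T\otimes_AT=\bigoplus_\m T_\m\otimes_AT_\m$. For each $\m$ choose a basis $\{v_j\}$ of $T_\m$ over $A/\ann(T_\m)$. Then $T_\m\otimes_AT_\m=\bigoplus_jT_\m\otimes v_j$, and we make it into a $D$-module by
\begin{equation}\label{action}
P\cdot(t\otimes v_j):=P(t)\otimes v_j\,.
\end{equation}
The other products $M\otimes_AN$ with $M,N\in\{A,T\}$ are canonically $A$ or $T$, so they are $D$-modules already.

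\smallskip
{\it (2) Definition of $\Delta$.} Fix $P\in D$. The map $A\to D$, $a\mapsto P\circ(a-e(a))$, is a differential operator by Remarks \ref{rem-diff}{\it (d)}, and it kills $T$. By Proposition \ref{prop-exact}, there is $z_1\in\J\otimes_AD$ which induces on $A\times A$ the map
$$(a,b)\mapsto P\big((a-e(a))\,b\big)\,.$$
The map $A\to D$, $b\mapsto Pbe$, is a differential operator too, and it kills $T$ because $T^2=0$. Hence there is $z_2\in D\otimes_A\J$ which induces $(a,b)\mapsto P(e(a)\,b)$. Both $z_1$ and $z_2$ induce zero on $T\times T$.

Applying \eqref{Etensor} twice, we find $z_3\in Ee\otimes_AEe$ which induces $(t,t')\mapsto P\cdot(t\otimes t')$ on $T\times T$. It induces zero on $A\times A$, again because $T^2=0$.

Set $\Delta(P):=z_1+z_2+z_3$. Then
\begin{equation}\label{char}
P_{(1)}m\otimes P_{(2)}n=P\cdot(m\otimes n)\qquad\text{for }m\in M,\ n\in N,\quad M,N\in\{A,T\}\,.
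\end{equation}
Indeed, we have arranged this for $(A,A)$ and for $(T,T)$, and the two mixed cases are restrictions of the first. By Lemma \ref{lem-test}, property \eqref{char} determines $\Delta(P)$.

\smallskip
{\it (3) The axioms other than coassociativity.} By \eqref{char}, the two sides of the Takeuchi condition induce the same maps on all four pairs $(M,N)$. So they are equal, by Lemma \ref{lem-test}. Then the product $\Delta(P)\Delta(Q)$ is defined, and it induces $(m,n)\mapsto P\cdot(Q\cdot(m\otimes n))$. Hence it equals $\Delta(PQ)$. In the same way $\Delta$ is $A$-linear and unital. The counit axioms follow from $P_{(1)}(a)P_{(2)}(b)=P(ab)$ on putting $a=1$ or $b=1$.

\smallskip
{\it (4) Coassociativity.} By Remarks \ref{rem-bialg}{\it (a)}, tensor products of $D$-modules are now $D$-modules. On $T\otimes_AT$ this gives back \eqref{action}. By Lemma \ref{lem-test}, it is enough to check that
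$$(M_1\otimes_AM_2)\otimes_AM_3\longrightarrow M_1\otimes_A(M_2\otimes_AM_3)$$
is $D$-linear when all $M_i\in\{A,T\}$. If some $M_i$ is $A$, this map is built from unit isomorphisms, which are $D$-linear.

Otherwise we may replace each $M_i$ by one and the same $T_\m$. The maps $\iota_j:t\mapsto t\otimes v_j$ are $D$-linear by \eqref{action}. Hence so are
$$(\iota_i\otimes\id)\,\iota_j:\ t\mapsto(t\otimes v_i)\otimes v_j\,,\qquad(\id\otimes\iota_j)\,\iota_i:\ t\mapsto t\otimes(v_i\otimes v_j)\,.$$
The associativity isomorphism takes the first map to the second. As $i$ and $j$ vary, the images of the first maps span the triple product. So that isomorphism is $D$-linear.
\end{proof}

\subsection{Left Hopf structures}

\begin{theorem}\label{thm-Hopf}
The ring $D$ has a left Hopf structure if and only if $A$ is unibranch and $T=0$. In that case $D$ is locally projective and has exactly one bialgebroid structure, which is cocommutative.
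\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{prop-branch} and Lemma \ref{lem-ann}.

Conversely, let $A$ be unibranch with $T=0$. Proposition \ref{prop-construct} gives a coproduct. It is unique and cocommutative by \eqref{Leibniz} and Lemma \ref{lem-test}, and local projectivity is part of Corollary \ref{cor-simple}. Proposition \ref{prop-exact} yields two bijections
\begin{align*}
\rho&:D\otimes_AD\to\Diff(A,D)\,,& P\otimes Q&\mapsto\big(b\mapsto Q(b)\,P\big)\,,\\
\rho^r&:D^r\otimes_AD\to\Diff(A,D^r)\,,& P\otimes Q&\mapsto\big(b\mapsto P\circ Q(b)\big)\,.
\end{align*}
By \eqref{Leibniz} we have $\rho\beta=\rho^r$, as maps into $\Hom_k(A,D)$. So $\beta$ is injective. The map $b\mapsto Q(b)P$ is the composite of $Q$ with $b\mapsto bP$, so it lies in $\Diff(A,D^r)$ by Remarks \ref{rem-diff}{\it (d)}. Thus $\beta$ is surjective as well.
\end{proof}

In this situation we write $P_+\otimes P_-:=\beta^{-1}(P\otimes1)$. By the proof above, this element of $D^r\otimes_AD$ is characterized by
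\begin{equation}\label{translation}
P_+\circ P_-(b)=b\,P\qquad\text{for all }b\in A\,.
\end{equation}

\subsection{The classification}

To prove the converse of Proposition \ref{prop-construct}, we need to know the finite dimensional $D$-modules.

\begin{lemma}\label{lem-fd}
Let $A$ be unibranch of dimension one. A finite dimensional left $D$-module $M$ which is killed by a power of a maximal ideal $\m$ is a direct sum of copies of $T_\m$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm-Hopf}, the ring $D_{\bar A}$ has a left Hopf structure. The annihilator in $\bar A$ of a finite dimensional $D_{\bar A}$-module is non-zero, and it is stable by Lemma \ref{lem-ann}. By Corollary \ref{cor-simple} it is all of $\bar A$. So $D_{\bar A}$ has no non-zero finite dimensional module.

Let $\pi:A\to\bar A$ be the projection, and write $1-e=\sigma\pi$ with $\sigma\in\Diff(\bar A,A)$. Then $\pi\sigma=\id$, so $Q\mapsto\sigma Q\pi$ is a unital ring morphism $D_{\bar A}\to(1-e)D(1-e)$. It makes $(1-e)M$ into a $D_{\bar A}$-module, which must vanish. By \eqref{split}, $M$ is a module over the semisimple algebra $E$. Thus it is a direct sum of modules $T_{\m'}$, and only $\m'=\m$ can occur.
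\end{proof}

We can now state the main result of this section. Since $A/\ann(T)$ is Artinian, its last condition just says that $T$ is projective over $A/\ann(T)$.

\begin{theorem}\label{thm-bialg}
The ring $D$ has a bialgebroid structure if and only if

(i) $A$ is unibranch;

(ii) $T^2=0$;

(iii) $T_\m$ is free over $A/\ann(T_\m)$ for every embedded prime $\m$.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop-construct}. Assume that $D$ has a bialgebroid structure. The three conditions hold trivially in dimension zero, so let $\dim A=1$. Then {\it (i)} holds by Proposition \ref{prop-branch}.

Fix an embedded prime $\m$. By \eqref{Leibniz}, $T_\m^2$ is a submodule of the simple $D$-module $T_\m$. It is a proper one, because $T_\m$ is nilpotent. So $T_\m^2=0$, and {\it (ii)} follows.

By Lemma \ref{lem-fd}, the $D$-module $T_\m\otimes_AT_\m$ is isomorphic to $T_\m^{\oplus r}$ for some $r$. Let $\mu$ be the minimal number of generators of the $A$-module $T_\m$. Reduction modulo $\m$ gives $\mu^2=r\mu$, so $r=\mu$.

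Now tensor a presentation $A^s\to A^\mu\to T_\m\to0$ with $T_\m$. We get a surjection $T_\m^{\oplus\mu}\to T_\m\otimes_AT_\m$ between spaces of the same finite dimension, hence a bijection. So all entries of the presentation matrix annihilate $T_\m$. Tensoring the presentation with $A/\ann(T_\m)$ then gives $T_\m\cong(A/\ann(T_\m))^\mu$, which is {\it (iii)}.
\end{proof}

\begin{corollary}\label{cor-properties}
Assume the conditions of Theorem \ref{thm-bialg}. Then:

(a) $D$ is flat as a left $A$-module if and only if $T=0$;

(b) $D$ has a cocommutative bialgebroid structure if and only if every $T_\m$ is a cyclic $A$-module;

(c) the bialgebroid structure is unique if and only if $\dim_kT_\m\le1$ for every $\m$.
\end{corollary}

\begin{proof}
{\it (a)} If $T=0$, then $D=\J$ is flat by Proposition \ref{prop-exact}. Otherwise $\dim A=1$ and $D$ has the non-zero finite dimensional direct summand $Ee$, which is not flat.

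{\it (b)} If every $T_\m$ is cyclic, the flip is the identity on $T\otimes_AT$. Then every coproduct is cocommutative, by \eqref{Leibniz} and Lemma \ref{lem-test}. Conversely, let $\Delta$ be cocommutative, and let $\mu$ be the rank of $T_\m$. The symmetric group acts $D$-linearly on the $\mu$-th tensor power of $T_\m$ over $A$. The image of $\sum_w\operatorname{sgn}(w)\,w$ is therefore a $D$-submodule, and it is free of rank one over $A/\ann(T_\m)$. By Lemma \ref{lem-fd}, this forces $\mu=1$.

{\it (c)} By \eqref{Leibniz} and Lemma \ref{lem-test}, a coproduct is determined by the actions it defines on the modules $T_\m\otimes_AT_\m$. If these are one dimensional, Lemma \ref{lem-fd} leaves no choice.

If some $T_\m$ is not cyclic, then a coproduct and its opposite are different, by {\it (b)}. Finally, let $T_\m=Av$ have dimension greater than one, and choose $a\in\m$ with $aT_\m\neq0$. Multiplication by $1+a$ is not central in $\End_k(T_\m)$. So the bases $\{v\}$ and $\{(1+a)v\}$ give different actions in \eqref{action}, hence different coproducts.
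\end{proof}

\section{Antipodes}\label{sec-antipodes}

By Remarks \ref{rem-bialg}{\it (b)}, Proposition \ref{prop-branch} and Lemma \ref{lem-ann}, an antipode can exist only if $A$ is unibranch and $T=0$. We assume these two conditions in the next two subsections, and we endow $D$ with its unique coproduct.

\subsection{Antipodes and the canonical module}

\begin{proposition}\label{prop-antipode}
The formula $S(P)(a)=a\cdot P$ gives a bijection between the antipodes of $D$ and the right $D$-module structures on $A$. Every antipode is an involution.
\end{proposition}

\begin{proof}
An antipode clearly defines a right action by this formula, and is determined by it.

Conversely, given a right action, define $S(P)\in\End_k(A)$ by the formula. Then $S$ is an antihomomorphism which fixes $A$. So $[S(P),c]=S([c,P])$ for $c\in A$, and $S(P)\in D$ by induction on the order. By \eqref{translation},
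$$S(P)(b)=1\cdot(bP)=(1\cdot P_+)\,P_-(b)\,,\qquad\text{that is,}\qquad S(P)=(1\cdot P_+)\,P_-\,.$$
Evaluating \eqref{translation} at $1$ gives $P_+P_-=P(1)$ in $D$. Therefore
$$S^2(P)(1)=1\cdot S(P)=(1\cdot P_+)\cdot P_-=P(1)\,.$$
Replacing $P$ by $Pa$, we find $S^2(P)(a)=P(a)$. Thus $S^2=\id$.

By Lemma \ref{lem-test}, we may check \eqref{S1} on pairs $(a,b)\in A\times A$. By \eqref{Leibniz}, its left-hand side takes the value
$$S(P_{(1)})\big(P_{(2)}(a)\,b\big)=b\cdot\big(P_{(2)}(a)\,P_{(1)}\big)=b\cdot(Pa)=a\,S(P)(b)\,,$$
as required. Since $\Delta$ is cocommutative and $S=S^{-1}$, equation \eqref{S2} is the flip of \eqref{S1}.
\end{proof}

\begin{freetext}\label{right-omega}
{\bf The right action on $\omega$.} The module $\omega$ is always a right $D$-module. In dimension zero it is the linear dual of $A$. In dimension one, choose a basis of $A$ over $k[f]$, and write each $P\in D$ as a matrix with entries in $D_{k[f]}$. The ring $D_{k[f]}$ has an antiautomorphism which fixes $k[f]$ and multiplies the $n$-th divided power of $d/df$ by $(-1)^n$. Apply it to each entry and transpose the matrix. In the dual basis, this defines an antihomomorphism $D\to\End_k(\omega)$ which extends the action of $A$.
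\end{freetext}

\begin{proposition}\label{prop-omega}
The bialgebroid $D$ has an antipode if and only if $\omega$ has a left $D$-module structure. In that case $A$ is Gorenstein.
\end{proposition}

\begin{proof}
If $S$ is an antipode, then $Pw:=w\cdot S(P)$ is a left action on $\omega$.

Conversely, suppose that $\omega$ has a left action, besides the right one. For $\phi\in\End_A(\omega)$ set
$$(\phi\cdot P)(w):=\phi\big(P_{(2)}w\big)\cdot P_{(1)}\,.$$
This is well defined because $\phi$ is $A$-linear, and it is $A$-linear in $w$ by the Takeuchi condition. As $\Delta$ is multiplicative, we obtain a right $D$-module structure on $\End_A(\omega)=A$. Proposition \ref{prop-antipode} then gives an antipode.

For the last claim, let $\tau$ be the ideal spanned by the images of all $\phi\in\Hom_A(\omega,A)$. It is non-zero: if $\p$ is the minimal prime, then $\omega$ has a non-zero map to $A/\p$, and $A/\p$ embeds in $A$. We show that $\tau$ is stable. For $Q\in D$ and $\phi\in\Hom_A(\omega,A)$, define
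$$(Q\phi)(w):=Q_+\big(\phi(Q_-w)\big)\,.$$
By \eqref{translation} and the injectivity of $\rho^r$, we have $Q_+\otimes Q_-c=cQ_+\otimes Q_-$ for $c\in A$. So $Q\phi$ is $A$-linear. In $D^r\otimes_AD$ we also have
$$P\otimes1=\beta^{-1}\big(\Delta(P)\big)=(P_{(1)})_+\otimes(P_{(1)})_-\,P_{(2)}\,,$$
and therefore $P(\phi(w))=(P_{(1)}\phi)(P_{(2)}w)\in\tau$.

By Corollary \ref{cor-simple}, $\tau=A$. Hence each $\omega_\m$ has $A_\m$ as a direct summand. But $\omega_\m$ is indecomposable, its endomorphism ring being local. So $\omega$ is invertible.
\end{proof}

\subsection{Line bundles with a $D$-action}

It remains to decide which invertible modules are left $D$-modules. The answer depends on the characteristic.

\begin{proposition}\label{prop-line}
Let $L$ be an invertible $A$-module.

(a) If $\operatorname{char}k=0$, then $L$ has a left $D$-module structure.

(b) If $\operatorname{char}k=p>0$, then $L$ has a left $D$-module structure if and only if its class lies in $\bigcap_n p^n\Pic(A)$.
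\end{proposition}

\begin{proof}
In dimension zero $L\cong A$, so we assume $\dim A=1$.

\smallskip
{\it (a)} Write $A=R/J$ with $R=k[x_1,\dots,x_s]$, and let $\widehat R$ be the $J$-adic completion. The complex $\widehat R\otimes_R\Omega_R^\bullet$ computes the algebraic de Rham cohomology of $X$. For an affine scheme of finite type, this cohomology vanishes in degrees greater than the dimension (see \cite{Ha}; over $\mathbb C$ it is the singular cohomology of $X$). So every closed $2$-form in this complex is exact.

Lift an idempotent matrix defining $L$ to an idempotent matrix $\varepsilon$ over $\widehat R$. Its image $\widehat L$ is invertible, satisfies $\widehat L/J\widehat L=L$, and carries the connection $\varepsilon\circ d$. The curvature is a closed $2$-form, hence of the form $d\eta$. Subtracting $\eta$ from the connection makes it flat. Thus $\widehat L$ is a left module over the Weyl algebra $D_R$.

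Denote by $\pi$ both projections $R\to A$ and $\widehat L\to L$. We have $\Diff(R,A)=D_R/JD_R$. So for $P\in D$ there is $\widetilde P\in D_R$ with $P\pi=\pi\widetilde P$, and it is unique modulo $JD_R$. For $g\in J$ we have $\pi\widetilde Pg=0$, that is, $\widetilde Pg\in JD_R$. Hence $\widetilde P$ preserves $J\widehat L$, and it induces an operator on $L$ which depends only on $P$. Since $\widetilde P\,\widetilde Q$ is a lift of $PQ$, this defines a left $D$-module structure.

\smallskip
{\it (b)} We use Frobenius descent, as in the smooth case \cite{Gi}. Let $\p$ be the nilradical, $B$ the norm\-al\-ization of $A/\p$, and $\mathfrak c\subseteq B$ the conductor. In this part, $B^q$ denotes the subring of $q$-th powers.

For a large power $q$ of $p$, all $q$-th powers in $B/\mathfrak c$ are linear combinations of idempotents. These idempotents come from $A/\p$, because normalization is bijective. Hence $B^q\subseteq A/\p$. For a large power $q'$ of $p$, the map $a\mapsto a^{q'}$ induces an injective ring morphism $A/\p\to A$. Let $C\subseteq A$ be the image of $B^q$.

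Then $C$ is isomorphic to $B$ as a ring, and $A^{qq'}\subseteq C\subseteq A^{q'}$. Set $C_n:=C^{p^n}$. Since $T=0$, the algebra $A$ is finite and torsion-free over the Dedekind ring $C_n$, hence faithfully projective. The powers of $I$ and its Frobenius powers are cofinal, so
$$D={\textstyle\bigcup_n}\End_{C_n}(A)\,.$$

Let $\Gamma$ be the image of $\Pic(C)\to\Pic(A)$. The group $\Pic(C)\cong\Pic(B)$ is divisible, being a quotient of the group of points of a Jacobian. So $\Gamma$ is divisible. It also contains $qq'\Pic(A)$, because $a\mapsto a^{qq'}$ factors through $C$. Therefore $\Gamma=\bigcap_np^n\Pic(A)$.

If $L$ is a $D$-module, it is a module over $\End_C(A)$. By Morita theory $L\cong A\otimes_CL_0$ for some $C$-module $L_0$, which is invertible by faithful flatness. So the class of $L$ is in $\Gamma$.

Conversely, let $L=A\otimes_CL_0$ with $L_0$ invertible. Under the Frobenius isomorphisms $C_n\cong C$, each map $\Pic(C_{n+1})\to\Pic(C_n)$ is multiplication by $p$, so it is surjective. Choose inductively invertible $C_n$-modules $L_n$ and isomorphisms $C_n\otimes_{C_{n+1}}L_{n+1}\cong L_n$. The resulting actions of the rings $\End_{C_n}(A)$ on $L\cong A\otimes_{C_n}L_n$ are compatible, so they define an action of $D$.
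\end{proof}

\subsection{Existence of antipodes}

We return to the assumptions of \S\ref{setup}, and put the previous results together.

\begin{theorem}\label{thm-antipode}
(a) If $\operatorname{char}k=0$, then $D$ has a bialgebroid structure with an antipode if and only if $A$ is unibranch and Gorenstein.

(b) If $\operatorname{char}k=p>0$, then $D$ has a bialgebroid structure with an antipode if and only if $A$ is unibranch and Gorenstein and the class of $\omega$ lies in $\bigcap_np^n\Pic(A)$.
\end{theorem}

\begin{proof}
An antipode forces $A$ to be unibranch with $T=0$, as noted at the beginning of this section. A Gorenstein algebra also has $T=0$. So in both directions we may apply Propositions \ref{prop-omega} and \ref{prop-line}, and they give the claim.
\end{proof}

\section{Examples}\label{sec-examples}

\subsection{Curves with an embedded point}

\begin{example}
Let $A=k[x,y]/(xy,y^2)=k[x]\oplus ky$, with $\operatorname{char}k=0$. Here $T=ky$. By Theorems \ref{thm-Hopf} and \ref{thm-bialg} and Corollary \ref{cor-properties}, $D$ has a unique bialgebroid structure, which is neither left Hopf nor flat over $A$.

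Let $g$ be the projection onto $k[x]$ along $ky$, and let $\partial$ act as $d/dx$ on $k[x]$ and as zero on $y$. From \eqref{char} one finds
$$\Delta(g)=g\otimes g\,,\qquad\Delta(\partial)=\partial\otimes g+g\otimes\partial\,.$$
Thus $g$ is a group-like element which is a non-trivial idempotent.
\end{example}

\begin{example}
The following three algebras all have the affine line as their reduction:
$$A_1=\frac{k[x,y,z]}{(y,z)^2+(xy,xz)}\,,\qquad A_2=\frac{k[x,y,z]}{(y,z)^2+(xy,x^2z)}\,,\qquad A_3=\frac{k[x,y]}{(xy,y^3)}\,.$$
For $A_1$ we have $T^2=0$ and $T\cong k\oplus k$. So $D_{A_1}$ is a bialgebroid, but none of its coproducts is cocommutative. For $A_2$ we have $T^2=0$ and $T\cong k\oplus k[x]/(x^2)$, which is not free over $k[x]/(x^2)$. For $A_3$ the module $T=(y)$ is cyclic, but $T^2\neq0$. So neither $D_{A_2}$ nor $D_{A_3}$ is a bialgebroid, and conditions {\it (ii)} and {\it (iii)} of Theorem \ref{thm-bialg} are independent.
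\end{example}

\subsection{Cuspidal curves}

\begin{example}
Let $A\subseteq k[t]$ be the algebra of a numerical semigroup. It is Gorenstein exactly when the semigroup is symmetric \cite{Ku}. In that case $\omega$ is graded and invertible, hence free. So, in every characteristic, $D_A$ has an antipode if and only if the semigroup is symmetric: the sufficient condition of \cite{KM} is also necessary. For instance, $A=k[t^3,t^4,t^5]$ gives a left Hopf algebroid with no antipode.
\end{example}

\begin{example}
Let $A=k\oplus k\,(t^2+t^3)\oplus t^4k[t]$. Its only singular point is unibranch, with value semigroup generated by $2$ and $5$. This is symmetric, so $A$ is Gorenstein. Its canonical module is
$$\omega=\big\{\,\eta\in t^{-4}k[t]\,dt\ \big|\ \operatorname{Res}_0(a\eta)=0\ \text{ for all }a\in A\,\big\}\,.$$
It contains $(t^{-4}-t^{-3})\,dt$ and $dt$, so it generates $t^{-4}k[t]\,dt$ over $k[t]$. If $\omega$ were free, a generator would thus be a scalar multiple of $t^{-4}dt$. But this form is not in $\omega$, because $\operatorname{Res}_0\big((t^2+t^3)\,t^{-4}dt\big)=1$. Hence $\omega$ is not free.

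In characteristic $p$ we have $\bigcap_np^n\Pic(A)=0$, by the proof of Proposition \ref{prop-line}{\it (b)} and the vanishing of $\Pic(k[t])$. We conclude that $D_A$ is a left Hopf algebroid in every characteristic, and that it has an antipode if and only if $\operatorname{char}k=0$.
\end{example}

\end{document}
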